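\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dA}{d_{\rm A}}
\DeclareMathOperator{\slog}{slog}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Almost bi-Lipschitz embeddings]{Almost bi-Lipschitz embeddings
and random sums of rank-one maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olson and Robinson proved that if $X$ is a compact subset of a Hilbert
space and $X-X$ is almost homogeneous, then prevalent linear maps into
$\R^N$ are almost bi-Lipschitz on $X$ once $N$ is large enough. We give
a short, self-contained proof, which also lowers their logarithmic
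exponent. The probe measure comes from a sum of independent rank-one
maps, and the only volume that has to be computed is that of a ball in
$\R^N$. The same argument works in Banach spaces, and an example shows
that for each $N$ the Hilbert space exponent can be exact.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of a theorem on linear embeddings
of compact sets into Euclidean spaces. The theorem involves two notions,
both of which allow corrections by powers of the symmetric logarithm
$\slog(t)=\log(t+t^{-1})$.

Let $X$ be a subset of a real Banach space and let $\gamma\ge0$. A
bounded linear map $T$ from that space into $\R^N$ is
\emph{$\gamma$-almost bi-Lipschitz} on $X$ if, for some $c>0$,
\begin{equation}\label{abl}
|Tz|\ge c\,\frac{\|z\|}{\slog(\|z\|)^\gamma}
\qquad\text{for all non-zero }z\in X-X,
\end{equation}
where $X-X=\{x-y:x,y\in X\}$. Such a map is injective on $X$, and the
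upper Lipschitz bound is automatic.

Given $\alpha,\beta,s\ge0$ and $M\ge1$, a metric space $Z$ is
\emph{$(\alpha,\beta)$-almost $(M,s)$-homogeneous} if, whenever
$0<\rho<r$, each of its balls of radius $r$ has a cover by at most
\begin{equation}\label{hom}
M(r/\rho)^s\slog(r)^\beta\slog(\rho)^\alpha
\end{equation}
balls of radius $\rho$. We write $\dA^{\alpha,\beta}(Z)$ for the infimum
of those $s$ for which some $M$ will do; $\dA^{0,0}$ is the Assouad
dimension. Throughout the paper
\[
p=1+\alpha+\beta.
\]

Suppose that $X$ is a compact subset of a Hilbert space and that
$\dA^{\alpha,\beta}(X-X)<s<N$. Building on Olson (2002) and on Hunt \&
Kaloshin (1999), Olson \& Robinson (2010, Theorem 5.6) showed that
\eqref{abl} holds for a prevalent set of linear maps into $\R^N$,
provided that
\begin{equation}\label{old}
\gamma>\frac{2+N(3+\alpha+\beta)+2(\alpha+\beta)}{2(N-s)}
=\frac{p(N+2)}{2(N-s)}+\frac{N}{N-s}.
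\end{equation}
We prove their theorem with the last term of \eqref{old} deleted.

The earlier proofs build a probe measure from finite-dimensional
subspaces adapted to $X-X$, and must then estimate the volume of a slab
in a convex body of large dimension. Olson \& Robinson use Euclidean
balls. They obtain \eqref{abl} for small $z$ from the Borel--Cantelli
Lemma, and appeal to the H\"older embedding theorem of Hunt \& Kaloshin
for the remaining $z$. Margaris (2020) follows the same plan in Banach
spaces, assuming \eqref{hom} only for balls about the origin. For
$\alpha=\beta=0$ and small $z$, Robinson (2014) removed the last term of
\eqref{old}. To do so he made the subspaces mutually orthogonal and used
a dimension-free slicing theorem (in the preprint, the cube slicing
theorem of Ball, 1986). More recently Fukano (2026) has shown that every
almost homogeneous metric space has an almost bi-Lipschitz embedding
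into a Euclidean space; those embeddings are nonlinear, so this does not
contain the theorem considered here.

Our proof needs no adapted subspaces. We take a coarse net in each
dyadic layer of $X-X$, and give every net point its own random
coefficient in $\R^N$. The resulting rank-one maps are orthogonal
\emph{as random variables}, however the net points are placed, so
square-summable weights make their sum converge. Since the net points
have not been orthogonalised, every vector in a layer still has a large
inner product with one of them. A single coefficient then supplies the
probability estimate, and there is nothing to slice. Finally, one union
bound with a free constant treats all the layers together. This replaces
both the Borel--Cantelli Lemma and the theorem of Hunt \& Kaloshin.

Several ingredients are inherited. The dyadic layers, the union bound
over a fine net, and the device of freezing all but part of the
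randomness come from the papers just cited. Mean-square convergence of
random series is classical (see Kahane, 1985), and restricting a measure
to a compact set is a standard step in the theory of prevalence (Hunt,
Sauer \& Yorke, 1992).

Section 2 rewrites the hypothesis in terms of nets, and Section 3 proves
the theorem. The rest is supplementary: Section 4 treats Banach spaces,
Section 5 tests the exponent on an example, and Section 6 lists two
questions.

\section{Layers of an almost homogeneous set}

Let $X$ be a compact subset of a Banach space with
$\dA^{\alpha,\beta}(X-X)<s$. Fix $R>\diam X$ and put $r_j=2^{-j}R$. Each
non-zero $z\in X-X$ satisfies $r_j\le\|z\|<2r_j$ for exactly one
$j\ge1$. We rescale these layers to unit size:
\[
K_j=\{\,z/r_j:\ z\in X-X,\ r_j\le\|z\|<2r_j\,\}.
\]
An \emph{$\epsilon$-net} in $K_j$ is a subset of $K_j$ whose closed
$\epsilon$-balls cover $K_j$.

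\begin{lemma}\label{nets}
There is a constant $C$ such that, for every $j\ge1$,
\begin{enumerate}
\item[(i)] if $0<\epsilon\le1$ then $K_j$ has an $\epsilon$-net with at
most $Cj^{p-1}\epsilon^{-s}$ points;
\item[(ii)] if $r_j\le\|z\|<2r_j$ then $j\le C\slog(\|z\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the bounds
$\max(\log2,|\log t|)\le\slog(t)\le\log2+|\log t|$. The lower one gives
(ii), because $j\log2<\log(2R)-\log\|z\|$.

For (i), take $s'<s$ and $M$ such that $X-X$ is $(\alpha,\beta)$-almost
$(M,s')$-homogeneous. Then $r_jK_j$, which lies in the ball of radius
$2r_j$ about $0$, is covered by at most
\[
M(4/\epsilon)^{s'}\slog(2r_j)^\beta\slog(\epsilon r_j/2)^\alpha
\le C_0\,j^{\alpha+\beta}\epsilon^{-s'}(1+|\log\epsilon|)^\alpha
\le Cj^{p-1}\epsilon^{-s}
\]
balls of radius $\epsilon r_j/2$. Pick a point of $r_jK_j$ from each
ball that contains one, and divide by $r_j$.
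\end{proof}

\section{Embedding Hilbert subsets with almost homogeneous differences}

In this section $X$ is as above and lies in a Hilbert space $H$. We
write $V$ for the space of bounded linear maps $H\to\R^N$, with the
operator norm. The following substitute for `almost every' is due to
Hunt, Sauer \& Yorke (1992); see also Christensen (1972).

\begin{definition}
A Borel set $S\subseteq V$ is \emph{prevalent} if some compactly
supported Borel probability measure $\mu$ on $V$ satisfies
$\mu\{L:f+L\in S\}=1$ for every $f\in V$.
\end{definition}

\subsection{Construction of the probe measure}

We will use Ulam's observation that a Borel probability measure on a
complete separable metric space gives mass at least $1/2$ to some
compact set.\footnote{For each $k\ge1$ choose a finite union of closed
balls of radius $1/k$ with mass at least $1-2^{-k-1}$. The intersection
of these unions is closed and totally bounded, and has mass at least
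$1/2$.}

\begin{lemma}\label{probe}
Let $a>p/2$. There is a Borel probability measure $\mu$, carried by a
compact set $Q\subset V$, such that
\begin{equation}\label{small}
\mu\{L:\ |(f+L)v|\le t\}\le2\,(2j^at)^N
\end{equation}
for all $f\in V$, $j\ge1$, $v\in K_j$ and $t>0$.
\end{lemma}

\begin{proof}
Let $A_j$ be a $1$-net in $K_j$ with at most $Cj^{p-1}$ points. Take
independent random vectors $\xi_{j,u}$ ($j\ge1$, $u\in A_j$), each
uniformly distributed in the unit ball of $\R^N$, and set
\begin{equation}\label{series}
\Lambda=\sum_{j\ge1}\sum_{u\in A_j}j^{-a}\,(u,\cdot\,)\,\xi_{j,u}.
\end{equation}
To see that this converges, identify $V$ with the Hilbert space $H^N$,
whose norm is equivalent to the operator norm. The terms lie in the
separable subspace $H_0^N$, where $H_0$ is the closed span of all the
$A_j$. They are independent and have mean zero, so they are orthogonal
in $L^2(\Prob;H_0^N)$. Their squared norms add up to at most
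$4C\sum_jj^{p-1-2a}<\infty$. Hence \eqref{series} converges in
$L^2(\Prob;H_0^N)$. Choose a compact $Q\subset H_0^N$ with
$\Prob(\Lambda\in Q)\ge1/2$, and let $\mu$ be the law of $\Lambda$
conditioned on $\Lambda\in Q$.

Given $v\in K_j$, take $u\in A_j$ with $\|u-v\|\le1$. Then
\[
2(u,v)=\|u\|^2+\|v\|^2-\|u-v\|^2\ge1.
\]
Separating one term from \eqref{series}, we can write
\[
(f+\Lambda)v=j^{-a}(u,v)\,\xi_{j,u}+W,
\]
where $W$ is independent of $\xi_{j,u}$ under $\Prob$. For each value of
$W$, the inequality $|(f+\Lambda)v|\le t$ confines $\xi_{j,u}$ to a ball
in $\R^N$ of radius at most $2j^at$. Its probability is therefore at
most $(2j^at)^N$. Conditioning on $\Lambda\in Q$ at most doubles this.
\end{proof}

\subsection{The embedding theorem}

It remains to add up \eqref{small} over a net in each layer.

\begin{theorem}\label{main}
Suppose that $X$ is a compact subset of a Hilbert space $H$, that
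$\dA^{\alpha,\beta}(X-X)<s<N$, and that
\[
\gamma>\frac{(1+\alpha+\beta)(N+2)}{2(N-s)}.
\]
Then the set $S$ of bounded linear maps $H\to\R^N$ that are
$\gamma$-almost bi-Lipschitz on $X$, and hence injective on $X$, is
prevalent.
\end{theorem}

\begin{proof}
The maps that satisfy \eqref{abl} with $c=1/m$ form a closed set for
each integer $m\ge1$, so $S$ is Borel. By the assumption on $\gamma$ we
can choose $a>p/2$ with
\begin{equation}\label{choice}
\gamma(N-s)>p+aN.
\end{equation}
Take $\mu$ and $Q$ from Lemma \ref{probe}. Fix $f\in V$, put
$\kappa=1+\max_{L\in Q}\|f+L\|$, and for $0<\epsilon\le1$ consider the
relatively open set
\[
Q_j(\epsilon)=\{L\in Q:\ |(f+L)v|<\epsilon\text{ for some }v\in K_j\}.
\]
If $L\in Q_j(\epsilon)$ then $|(f+L)w|\le\kappa\epsilon$ at some point
$w$ of the $\epsilon$-net given by Lemma \ref{nets}(i). So by
\eqref{small},
\[
\mu(Q_j(\epsilon))
\le Cj^{p-1}\epsilon^{-s}\cdot2(2j^a\kappa\epsilon)^N
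=C_1\,j^{p-1+aN}\epsilon^{N-s},
\]
with $C_1$ independent of $j$ and $\epsilon$.

Let $0<\delta\le1$, and suppose that $L\in Q$ lies in none of the sets
$Q_j(\delta j^{-\gamma})$. Each non-zero $z\in X-X$ has $z/r_j\in K_j$
for some $j$, and then Lemma \ref{nets}(ii) gives
\[
|(f+L)z|\ge\delta j^{-\gamma}r_j
\ge\frac{\delta}{2C^\gamma}\,\frac{\|z\|}{\slog(\|z\|)^\gamma}.
\]
Thus $f+L\in S$. It follows that
\[
\mu\{L:f+L\notin S\}
\le\sum_{j\ge1}\mu\bigl(Q_j(\delta j^{-\gamma})\bigr)
\le C_1\delta^{N-s}\sum_{j\ge1}j^{p-1+aN-\gamma(N-s)}.
\]
The last series converges by \eqref{choice}. Letting $\delta\to0$ shows
that the left-hand side is zero.
\end{proof}

Every $\gamma$ that satisfies \eqref{old} is allowed here, so this
proves the theorem of Olson \& Robinson in full. When $\alpha=\beta=0$
the threshold is that of Robinson (2014).

\section{Embedding subsets of Banach spaces}

The inner product appeared only in the proof of Lemma \ref{probe}. In a
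Banach space we replace it by functionals that norm the net points, as
in Robinson (2009) and Margaris (2020), and sum the series absolutely.

\begin{theorem}\label{banach}
Suppose that $X$ is a compact subset of a Banach space $B$, that
$\dA^{\alpha,\beta}(X-X)<s<N$, and that
\[
\gamma>\frac{(1+\alpha+\beta)(N+1)}{N-s}.
\]
Then the bounded linear maps $B\to\R^N$ that are $\gamma$-almost
bi-Lipschitz on $X$ form a prevalent set.
\end{theorem}

\begin{proof}
Now \eqref{choice} holds for some $a>p$. Let $A_j$ be a $\frac12$-net in
$K_j$ with at most $2^sCj^{p-1}$ points. For $u\in A_j$ the Hahn--Banach
Theorem provides $\phi_u\in B^*$ with $\|\phi_u\|=1$ and
$\phi_u(u)=\|u\|\ge1$, so that $\phi_u(v)\ge\frac12$ whenever
$\|u-v\|\le\frac12$.

Define $\Lambda$ by \eqref{series} with $\phi_u$ in place of
$(u,\cdot\,)$. Since $\sum_jj^{p-1-a}<\infty$, the series converges in
operator norm, uniformly in the coefficients $\xi_{j,u}$. Its sum is
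therefore a continuous function on a product of closed unit balls of
$\R^N$, and has compact range $Q$. Let $\mu$ be the law of $\Lambda$.
Separating one term as before gives \eqref{small}, and the proof of
Theorem \ref{main} applies with this $a$, $\mu$ and $Q$.
\end{proof}

Theorem 7.2 in the 2007 preprint of Olson \& Robinson has the threshold
$(p+N(p+1))/(N-s)$, which again exceeds ours by
$N/(N-s)$.\footnote{As $N\to\infty$ our Banach space threshold tends to
$1+\alpha+\beta$. The preprint of Margaris (2020) states the limit
$1+(\alpha+\beta)/2$, which we do not claim. The final estimate there
counts $O(j^{(\alpha+\beta)/2})$ functionals in the $j$th layer, while
the covering lemma it refers to provides $O(j^{\alpha+\beta})$.}

\section{Non-prevalence for smaller exponents}

Let $(e_n)_{n\ge1}$ be the standard basis of $H=\ell^2$, and let
\[
X=\{0\}\cup\{2^{-n}e_n:n\ge1\}.
\]
Olson \& Robinson used this set to rule out $\gamma=0$, and Pinto de
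Moura \& Robinson (2010) used such sequences to show that the limit
$1/2$ of the threshold as $N\to\infty$ cannot be lowered. Here we find
the threshold for prevalence when $N$ is fixed.

\begin{proposition}
For this $X$ and any $N\ge1$, the set $S$ of $\gamma$-almost
bi-Lipschitz maps in $V$ is prevalent if $\gamma>\frac12+\frac1N$, and
is not prevalent if $0\le\gamma<\frac12+\frac1N$.
\end{proposition}

\begin{proof}
A point of $X-X$ has at most two non-zero coordinates, and its $n$th
coordinate is $0$ or $\pm2^{-n}$. Points of $X-X$ in a ball of radius
$r$ share all coordinates with $2^{-n}>2r$. Two of them that also share
the coordinates with $\rho/4\le2^{-n}\le2r$ are less than $\rho$ apart.
So $O((1+\log(r/\rho))^2)$ balls of radius $\rho$ cover the ball, and
$\dA^{0,0}(X-X)=0$. The first claim now follows from Theorem \ref{main}
with $s$ small.

For the second, choose $\theta$ with
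$\max(\gamma,\frac12)<\theta<\frac12+\frac1N$, and put
$\eta=1-N(\theta-\frac12)>0$. Take independent random vectors
$y_n\in\R^N$ such that, with probability $n^{-\eta}$, $y_n$ is uniform
in the ball of radius $n^{-1/2}$ about $0$, and otherwise $y_n=0$. Since
$\E\sum|y_n|^2\le\sum n^{-1-\eta}<\infty$, the rule $Fe_n=y_n$ almost
surely defines an element $F$ of $V$.

Fix $L\in V$. Because $\sum|Le_n|^2<\infty$, the sum of $1/n$ over those
$n$ with $|Le_n|>\frac12n^{-1/2}$ is finite. For every other
sufficiently large $n$, the ball of radius $n^{-\theta}$ about $-Le_n$
lies inside the ball of radius $n^{-1/2}$ about $0$, so
\[
\Prob\bigl(|(F+L)e_n|\le n^{-\theta}\bigr)
\ge n^{-\eta}\,n^{-N(\theta-1/2)}=1/n.
\]
These events are independent, so by the second Borel--Cantelli Lemma
infinitely many of them occur almost surely. But each $T\in S$ satisfies
$|Te_n|\ge c'n^{-\gamma}$ for some $c'>0$, and so $F+L\notin S$ almost
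surely. By Fubini's Theorem, any Borel probability measure $\mu$ on the
separable space $V$ has $\mu\{L:F+L\in S\}=0$ for almost every $F$.
Hence $S$ is not prevalent.
\end{proof}

\section{Conclusion}

One random series and one union bound prove the embedding theorem of
Olson \& Robinson, with a smaller exponent, in both Hilbert and Banach
spaces. As in Margaris (2020), only covers of balls about the origin of
$X-X$ are used. The argument leaves two questions unanswered.
\begin{enumerate}
\item For fixed $N$, is the threshold in Theorem \ref{main} optimal when
$X-X$ has positive dimension?
\item For fixed $N$, how far can $\gamma$ be lowered if one asks for a
single linear embedding rather than a prevalent set of them?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball (1986), Cube slicing in $\R^n$,
\emph{Proc. Amer. Math. Soc.} \textbf{97}, 465--473.

\bibitem{Chr} J. P. R. Christensen (1972), On sets of Haar measure zero
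in abelian Polish groups, \emph{Israel J. Math.} \textbf{13}, 255--260.

\bibitem{Fuk} R. Fukano (2026), Almost homogeneity characterizes almost
bi-Lipschitz Euclidean embeddability, arXiv:2610.40601.

\bibitem{HK} B. R. Hunt and V. Yu. Kaloshin (1999), Regularity of
embeddings of infinite-dimensional fractal sets into finite-dimensional
spaces, \emph{Nonlinearity} \textbf{12}, 1263--1275.

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke (1992), Prevalence: a
translation-invariant ``almost every'' on infinite-dimensional spaces,
\emph{Bull. Amer. Math. Soc.} \textbf{27}, 217--238.

\bibitem{Kah} J.-P. Kahane (1985), \emph{Some Random Series of
Functions}, 2nd ed., Cambridge University Press.

\bibitem{Mar} A. Margaris (2020), Almost bi-Lipschitz embeddings using
covers of balls centred at the origin, arXiv:2001.02607.

\bibitem{Ols} E. J. Olson (2002), Bouligand dimension and almost
Lipschitz embeddings, \emph{Pacific J. Math.} \textbf{202}, 459--474.

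\bibitem{OR} E. J. Olson and J. C. Robinson (2010), Almost bi-Lipschitz
embeddings and almost homogeneous sets, \emph{Trans. Amer. Math. Soc.}
\textbf{362}, 145--168; preprint arXiv:0705.0424 (2007).

\bibitem{PR} E. Pinto de Moura and J. C. Robinson (2010), Orthogonal
sequences and regularity of embeddings into finite-dimensional spaces,
\emph{J. Math. Anal. Appl.} \textbf{368}, 254--262.

\bibitem{R09} J. C. Robinson (2009), Linear embeddings of
finite-dimensional subsets of Banach spaces into Euclidean spaces,
\emph{Nonlinearity} \textbf{22}, 711--728.

\bibitem{R14} J. C. Robinson (2014), Log-Lipschitz embeddings of
homogeneous sets with sharp logarithmic exponents and slicing products
of balls, \emph{Proc. Amer. Math. Soc.} \textbf{142}, 1275--1288;
preprint version arXiv:1007.4570.

\end{thebibliography}

\end{document}
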